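\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
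\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title[The threshold for ternary quadratic forms]{The threshold for representation by ternary quadratic forms is the square of the field discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where ternary quadratic forms begin to represent most totally positive integers of a totally real field of given even degree and large discriminant $\Delta$. Every positive definite ternary form, classical or not, misses almost all of them up to norm $\Delta^2/\sqrt{\log\Delta}$, while a suitable form represents almost all of them from norm $\Delta^{2+\eps}$ onwards. Both statements are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Legendre and Gauss, the sum of three squares represents exactly those positive integers that pass a test at the prime $2$. Every positive definite ternary form over $\Z$ meets some local obstruction of this kind. Over a totally real field of even degree the obstructions can disappear, and Maa\ss{} \cite{Ma} showed that every totally positive integer of $\Q(\sqrt5)$ is a sum of three squares.

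Let $K$ be a totally real number field of degree $d\ge2$, with ring of integers $\OO$, discriminant $\Delta$, and regulator $R$. A positive definite quadratic form with coefficients in $\OO$ is \emph{universal} if its values include the whole set $\OO^+$ of totally positive integers, and \emph{classical} if its cross coefficients are even. Kitaoka conjectured that universal classical ternary forms exist over only finitely many $K$. Kala--Kominers--Oller--Yatsyna \cite{KKOY} have recently proved this, by showing that the three quadratic fields found by Chan--Kim--Raghavan \cite{CKR} are the only ones. For ternary forms that need not be classical, the following is known:
\begin{itemize}
\item In odd degree there is always a local obstruction to universality \cite{EK}.
\item In each degree, universal ternary forms exist over only finitely many fields \cite{KY}. See \cite{KKP,KKPYZ} for the quadratic case.
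\item Over a fixed field, a ternary form represents every squarefree element of $\OO^+$ that it represents locally, once the norm is large enough. This is due to Duke--Schulze-Pillot \cite{DSP} over $\Q$, and to Cogdell--Piatetski-Shapiro--Sarnak in general (see \cite{Co,BH}).
\end{itemize}

So over a field of large discriminant, a ternary form without local obstructions misses some elements, but eventually represents all the squarefree ones. These results do not say how much it misses, or where the change takes place. We answer both questions in terms of density.

Representability of $\alpha\in\OO^+$ depends only on its class modulo the group $U^2$ of squares of units. For a ternary lattice $L$ (see Section \ref{sec:prelim}) and $X\ge1$, let $\rho_L(X)$ be the proportion of the classes of norm at most $X$ that $L$ represents. Implied constants depend only on $d$ and $\eps$, unless we say otherwise.

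\begin{theorem}\label{thm:main}
Let $K$ be a totally real number field of degree $d\ge2$.
\begin{enumerate}
\item[\textup{(a)}] There is a constant $C_1=C_1(d)$ such that every ternary lattice $L$ over $\OO$, not necessarily classical or free, satisfies
\[
\rho_L(X)\ll\Bigl(\frac{X}{\Delta^2}\Bigr)^{1/2}+\frac1R\Bigl(\frac{\Delta^2}{X}\Bigr)^{3/2}\qquad\text{for all }X\ge C_1\Delta.
\]
\item[\textup{(b)}] If $d$ is even and $\eps>0$, then there is a ternary quadratic form $L$ over $\OO$ such that
\[
1-\rho_L(X)\ll X^{\eps}\Bigl(\frac{\Delta^2}{X}\Bigr)^{1/2}\qquad\text{for all }X\ge1.
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the class number, the signatures of units, the subfields of $K$, or the determinant of the lattice in (a). Since $R\gg\log\Delta$, part (a) gives $\rho_L(\Delta^2/\sqrt{\log\Delta})\ll(\log\Delta)^{-1/4}$ for every $L$.

For $0<\eta<1$, let $X_K(\eta)$ be the infimum of all $X'\ge1$ for which some ternary lattice has $\rho_L(X)\ge\eta$ for every $X\ge X'$. The two parts of the theorem determine this threshold up to a factor $\Delta^\eps$.

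\begin{corollary}\label{cor:threshold}
Let $K$ be a totally real number field of degree $d\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If $d$ is even and $0<\eta<1$, then $\Delta^2\ll X_K(\eta)\ll\Delta^{2+\eps}$, with constants that also depend on $\eta$.
\item[\textup{(b)}] If $\Delta$ is large enough in terms of $d$, then every ternary lattice misses $\gg R\Delta^{3/2}$ classes of $\OO^+/U^2$, including one of norm $\gg\Delta^2$.
\end{enumerate}
\end{corollary}

The closest earlier result is the finiteness theorem of Kala--Yatsyna \cite{KY}, which provides one missed element. In rank at least $5$, Kala--Man--Visser--Yatsyna \cite{KMVY} proved a local-global principle for all elements beyond an explicit bound, which is exponential in a power of $\Delta$. Theorem \ref{thm:main}(b) concerns almost all elements only, but it holds in rank $3$ and has the optimal exponent.

\medskip

The exponent $2$ is suggested by the mass formula. The forms in (b) come from the maximal orders of a quaternion algebra, and on average over their genus an element $\alpha$ has about $\N(\alpha)^{1/2}/\Delta$ representations. This average implies neither part of the theorem. The genus has mass about $\Delta^{3/2}$, so a single lattice could be far better than the average, and all representations of $\alpha$ could lie in a few lattices.

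We will prove (a) in Section \ref{sec:small}. We first shrink the metric of $L$ until $L$ is semistable in the sense of Stuhler \cite{St} and Grayson \cite{Gr}, which removes the dependence on the determinant. We then apply Poisson summation and, following Hecke, average over the unit torus. The main term gains a factor $R$ from this average, and the short dual vectors do not.

For (b) we bound the variance of the representation numbers over the genus. In Section \ref{sec:genus} we will estimate their second moment by counting pairs of vectors, as in Linnik's basic lemma (see \cite{ELMV}). This estimate detects no cancellation, so it gives the right order for the variance only up to norm about $\Delta^2$. In Section \ref{sec:variance} we will use the Rankin--Selberg method to bound the variance at every larger scale by the variance at the scale $\Delta^2$. The comparison rests on Minkowski's theorem for a lattice of covolume $\Delta^2$. It therefore becomes available exactly where the second moment stops being sufficient, and this is why we obtain the optimal exponent in rank $3$.

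\medskip

As our constants depend on the degree, we do not obtain the nonclassical analogue of Kitaoka's Conjecture. The constant in Theorem \ref{thm:main}(b) is ineffective, because we use the Brauer--Siegel theorem.

\section{Preliminaries}\label{sec:prelim}

We embed $K$ into $\R^d$ by its real embeddings $\sigma_1,\dots,\sigma_d$. For $x,y\in\R^d$ we put $\N(x)=\prod_ix_i$ and $\Tr(x)=\sum_ix_i$, and we write $x\preceq y$ if $x_i\le y_i$ for all $i$. We denote by $U$ the unit group, by $h$ the class number, and by $\fd$ the different of $K$. The absolute norm of a fractional ideal $\fa$ is $\N\fa$, so that $\N\fd=\Delta$. We will use freely that $\zeta_K(s)\le\zeta(s)^d$ for $s>1$, that there are $\ll Z^{1+\eps}$ integral ideals of norm at most $Z$, and that an integral ideal $\fa$ has $\ll(\N\fa)^\eps$ divisors. The value of $\eps$ may change from line to line. By a theorem of Remak (see \cite{Sil}), totally real fields of degree $d\ge2$ satisfy
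\begin{equation}\label{eq:remak}
R\gg\log\Delta.
\end{equation}

By a \emph{lattice} we mean a finitely generated torsion-free $\OO$-module $L$ with a quadratic form $Q\colon L\to\OO$ whose values at nonzero vectors are totally positive. The associated bilinear form $B$, normalized by $B(v,v)=Q(v)$, then satisfies $2B(L,L)\subset\OO$. Quadratic forms over $\OO$ correspond to free lattices.

\begin{lemma}\label{lem:box}
Let $\fc$ be a fractional ideal, let $y\in\R_{>0}^d$, and assume that $Z=\N(y)/\N\fc\ge1$. Then:
\begin{enumerate}
\item[\textup{(a)}] The number of $x\in\fc$ with $0\preceq x\preceq y$ is $\ll\min\{Z,(Z+\Delta)/\sqrt\Delta\}$.
\item[\textup{(b)}] If $Z\ge C_1\Delta$ for a suitable $C_1=C_1(d)\ge1$, then the number of $x\in\fc$ with $y/2\preceq x\preceq y$ is $\gg Z/\sqrt\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Z$-lattice $\Lambda=y^{-1}\fc\subset\R^d$ has covolume $\sqrt\Delta/Z$. Its nonzero vectors have length at least $Z^{-1/d}$, so it has $\ll Z$ points in the unit cube. The nonzero vectors of its dual $y\fc^{-1}\fd^{-1}$ have length at least $(Z/\Delta)^{1/d}$. By the transference theorem \cite{Ba}, the covering radius of $\Lambda$ is $\ll(\Delta/Z)^{1/d}$.

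If $Z\ge\Delta$, the Voronoi cells of the points of $\Lambda$ in the unit cube therefore lie in a set of bounded volume, and there are $\ll Z/\sqrt\Delta$ such points. If $Z<\Delta$, we enlarge $y$ until $Z=\Delta$. This proves (a). If $Z\ge C_1\Delta$, the covering radius is at most $1/8$. Then the cells of the points in $[1/2,1]^d$ cover $[5/8,7/8]^d$, which proves (b).
\end{proof}

Let $\cT=\{y\in\R_{>0}^d:\N(y)=1\}$, with the Haar measure $dy=d\log y_1\cdots d\log y_{d-1}$. The quotient $\cT/U^2$ has volume $2^{d-1}R$. Let $\nu_\fc(Z)$ be the number of classes modulo $U^2$ of totally positive $\beta\in\fc$ with $\N(\beta)\le Z\N\fc$.

\begin{lemma}\label{lem:nu}
We have $\nu_\fc(Z)\ll R(Z+\Delta)/\sqrt\Delta$ for $Z\ge1$, and $\nu_\fc(Z)\gg RZ/\sqrt\Delta$ for $Z\ge C_1\Delta$.
\end{lemma}

\begin{proof}
Put $t=(Z\N\fc)^{1/d}$. Summing over the classes of totally positive elements of $\fc$, we have
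\[
\int_{\cT/U^2}\#\{x\in\fc\setminus\{0\}:0\preceq x\preceq2ty\}\,dy=\sum_{\beta\bmod U^2}\operatorname{vol}\{y\in\cT:\beta\preceq2ty\}.
\]
Every $\beta$ with $\N(\beta)\le t^d$ contributes $\gg1$, so the upper bound follows from Lemma \ref{lem:box}(a). In the same identity for the condition $ty/2\preceq x\preceq ty$, only classes with $\N(\beta)\le t^d$ contribute, and each of them contributes $\ll1$. So the lower bound follows from Lemma \ref{lem:box}(b).
\end{proof}

\section{Vectors of small norm}\label{sec:small}

In this section we will bound the number of vectors of given norm in an arbitrary ternary lattice $L$, uniformly in $L$.

A \emph{metric} on $L$ is a tuple $q=(q_1,\dots,q_d)$, where $q_i$ is a positive definite real quadratic form on $L\otimes_{\sigma_i}\R$. It makes $L\otimes_\Z\R$ a Euclidean space with the form $\sum_iq_i$. For an $\OO$-submodule $S\subset L$ of rank $k$, write $\bigwedge^kS=\fa\,s_1\wedge\dots\wedge s_k$ and put
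\[
D_q(S)=(\N\fa)^2\prod_{i=1}^d\det\operatorname{Gram}_{q_i}(s_1,\dots,s_k),\qquad D_q(0)=1.
\]
The squared covolume of the $\Z$-lattice $S$ is $\Delta^kD_q(S)$. Hence only finitely many $S$ have $D_q(S)$ below a given bound, and the usual inequality for covolumes (see \cite{Gr}) reads
\begin{equation}\label{eq:submod}
D_q(S+S')\,D_q(S\cap S')\le D_q(S)\,D_q(S').
\end{equation}
We call $q$ \emph{admissible} if $D_q(S)\ge1$ for all $S$.

\begin{lemma}\label{lem:shrink}
There is an admissible metric $q$ on $L$ with $D_q(L)=1$ and $q_i\le2\sigma_i(Q)$ for all $i$.
\end{lemma}

\begin{proof}
The metric $(2\sigma_i(Q))_i$ is admissible, since $2B$ is integral and so each $D_q(S)$ is the norm of an integral ideal.

Given an admissible metric $q$, call $S$ \emph{tight} if $D_q(S)=1$. A tight submodule is saturated, and by \eqref{eq:submod} a sum of tight submodules is tight. So there is a largest tight submodule $S_0$, possibly $0$. Suppose that $S_0\ne L$. For $0<t\le1$, let $q^t$ be obtained from $q$ by multiplying each $q_i$ by $t$ on the orthogonal complement of $S_0\otimes_{\sigma_i}\R$. Then $D_{q^t}(S)$ is continuous and nondecreasing in $t$, it is at least $t^{3d}D_q(S)$, and it is constant if $S\subset S_0$. Also $D_{q^t}(L)\to0$ as $t\to0$. So there is a least $t_0>0$ for which $q^{t_0}$ is admissible.

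Only finitely many $S$ can violate admissibility for some $t\ge t_0/2$. By the minimality of $t_0$, one of them is tight for $q^{t_0}$ and is not contained in $S_0$. Thus the largest tight submodule for $q^{t_0}$ has larger rank than $S_0$. After at most three such steps, $L$ is tight.
\end{proof}

We fix such a metric $q$, equip $L'=\operatorname{Hom}_\OO(L,\OO)$ with the dual metric $q'$, and omit the subscripts from $D$. A saturated submodule $S\subset L'$ is the dual of $L/S^\perp$, where $S^\perp\subset L$ is its annihilator. So $D(S)=D(S^\perp)/D(L)\ge1$, and $q'$ is admissible as well.

\begin{lemma}\label{lem:lines}
For every $Y>0$, there are $\ll Y^2$ submodules $S\subset L'$ of rank $1$ with $D(S)\le Y$.
\end{lemma}

\begin{proof}
There are none if $Y<1$. For $Y\ge1$, choose a rational prime $p$ with $Y^{1/d}<p\le2Y^{1/d}$. Suppose that two distinct saturated submodules $S,S'$ as in the statement have the same image in $L'/pL'$. Then $S\wedge S'\subset p\bigwedge^2L'$, so $S+S'$ has index at least $p^d$ in its saturation $P$. By \eqref{eq:submod}, we get $D(P)\le Y^2/p^{2d}<1$, a contradiction. So the number of saturated $S$ is at most $\#\mathbb P^2(\OO/p\OO)\ll p^{2d}\ll Y^2$.

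Every submodule of rank $1$ has the form $\fa S$ with $S$ saturated and $\fa$ integral, and $D(\fa S)=(\N\fa)^2D(S)$. So the total number is $\ll Y^2\zeta_K(4)\ll Y^2$.
\end{proof}

\begin{proposition}\label{prop:count}
For every $X>0$, the number of classes modulo $U$ of nonzero $v\in L$ with $\N(Q(v))\le X$ is
\[
\ll\Bigl(\frac X\Delta\Bigr)^{3/2}\Bigl(R+\Bigl(\frac{\Delta^2}X\Bigr)^2\Bigr).
\]
\end{proposition}

\begin{proof}
The $\Z$-lattice $L$ has covolume $\Delta^{3/2}$, and the trace identifies its dual with $\fd^{-1}L'$. For $t=X^{1/d}$ and $y\in\cT$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{v\in L}\exp\Bigl(-\pi\sum_i\frac{q_i(v)}{ty_i}\Bigr)=\Bigl(\frac X\Delta\Bigr)^{3/2}\sum_{w\in\fd^{-1}L'}\exp\Bigl(-\pi\sum_ity_i\,q_i'(w)\Bigr).
\end{equation}
Both sides are functions on $\cT/U^2$, and we integrate them. Put
\[
J(s)=\int_\cT\exp\bigl(-\pi s^{1/d}\Tr(y)\bigr)\,dy.
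\]
This function is positive and decreasing, and $J(s)\ll_\kappa s^{-\kappa}$ for all $s,\kappa>0$. The $U$-orbit of $v\ne0$ contributes $2J\bigl(X^{-1}\prod_iq_i(v)\bigr)$ to the integral of the left side. If $\N(Q(v))\le X$, this is at least $2J(2^d)\gg1$.

Now consider the sum on the right side. The vector $w=0$ contributes $2^{d-1}R$. The $U$-orbit of $w\ne0$ is determined by the submodule $\fd w\subset L'$, for which $D(\fd w)=\Delta^2\prod_iq_i'(w)$. This orbit contributes $2J(D(\fd w)/Y)$, where $Y=\Delta^2/X$. By Lemma \ref{lem:lines}, all nonzero $w$ together contribute
\[
\ll\sum_{j\in\Z}(2^{j+1}Y)^2J(2^j)\ll Y^2.\qedhere
\]
\end{proof}

\section{Averages over a genus}\label{sec:genus}

In this section and the next one, $d$ is even. We will construct a genus of ternary forms and estimate the first two moments of its representation numbers. Our reference for quaternion algebras is \cite{Vo}.

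Let $\cA$ be the quaternion algebra over $K$ that is ramified exactly at the real places, and let $\cM\subset\cA$ be a maximal order. Let $V\subset\cA$ be the space of elements of reduced trace $0$, with the reduced norm as its quadratic form $Q$. Thus $v^2=-Q(v)$ for $v\in V$. The algebraic group $G=\cA^\times/K^\times$ acts on $V$ by conjugation, and this identifies it with $\SO(V)$. We write $\A$ and $\A_f$ for the adeles and the finite adeles of $K$, and a hat for profinite completion. For $\gamma\in G(\A_f)$ we put
\[
\cM_\gamma=\cA\cap\gamma\widehat\cM\gamma^{-1},\qquad L_\gamma=V\cap\cM_\gamma.
\]
At every prime, $L_\gamma$ is the lattice of integral $2\times2$ matrices of trace $0$, with the form $-x^2-yz$. So it has no local obstructions, and its volume ideal is $\frac14\OO$. Since the determinant of $V$ is a square, the Steinitz class of $L_\gamma$ is trivial. Hence $L_\gamma$ is free, i.e., it is a quadratic form.

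We normalize the Haar measure on $G(\A_f)$ so that the image of $\widehat\cM^\times$ has volume $1$. Let $\cM_1,\dots,\cM_H$ be the left orders of representatives of the right ideal classes of $\cM$, and put $w_j=[\cM_j^\times:U]$. Eichler's mass formula \cite[Main Theorem 26.1.5]{Vo} states that $\sum_j1/w_j=hM$, where
\[
M=2(2\pi)^{-2d}\zeta_K(2)\Delta^{3/2}\asymp\Delta^{3/2}.
\]
Equivalently, $G(K)\backslash G(\A_f)$ has volume $M$. We write $\E$ and $\Var$ for the mean and the variance over $\gamma\in G(K)\backslash G(\A_f)$. For a function $\phi$ of the isomorphism class of $\cM_\gamma$, we have $\E\,\phi=(hM)^{-1}\sum_j\phi(\cM_j)/w_j$.

For a fractional ideal $\fb$ and a totally positive $\beta\in\fb^2$, we put
\[
r_\fb(\beta)=\#\{v\in\fb L_\gamma:Q(v)=\beta\},\qquad n_\fb(\beta)=\N(\beta)/(\N\fb)^2.
\]

\begin{lemma}\label{lem:mean}
With $n=n_\fb(\beta)$, we have
\[
(n\Delta)^{-\eps}\,\frac{n^{1/2}}\Delta\ll\E\,r_\fb(\beta)\ll(n\Delta)^{\eps}\,\frac{n^{1/2}}\Delta.
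\]
\end{lemma}

\begin{proof}
Let $E=K(\sqrt{-\beta})$, with relative discriminant $\fd_{E/K}$ and quadratic character $\chi$. The vectors counted by $r_\fb(\beta)$ correspond to the embeddings of the order $S_0=\OO+\fb^{-1}\sqrt{-\beta}$ into $\cM_\gamma$. The conductor $\ff_0\subset\OO$ of $S_0$ satisfies $\ff_0^2\fd_{E/K}=4\beta\fb^{-2}$, and each embedding is optimal for exactly one order $S\supset S_0$.

All local embedding numbers equal $1$, as $\cA$ splits at every prime. So by Eichler's theorem \cite[Theorem 30.4.7]{Vo}, the numbers of $\cM_j^\times$-conjugacy classes of optimal embeddings $S\to\cM_j$ add up to the class number $h(S)$. Each such conjugacy class has $w_j/[S^\times:U]$ elements. Therefore
\[
\E\,r_\fb(\beta)=\frac1{hM}\sum_{S\supset S_0}\frac{h(S)}{[S^\times:U]}=\frac{h_E}{hM\,[\OO_E^\times:U]}\sum_{\ff\mid\ff_0}\N\ff\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\N\fp}\Bigr).
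\]
The last sum is $\gg(\N\ff_0)^{1-\eps}$ and $\ll(\N\ff_0)^{1+\eps}$. The class number formulas for $E$ and $K$ give
\[
\frac{h_E}{h\,[\OO_E^\times:U]}\asymp(\Delta\N\fd_{E/K})^{1/2}L(1,\chi).
\]
Finally, $L(1,\chi)$ is the quotient of the residues of $\zeta_E$ and $\zeta_K$ at $1$. By the Brauer--Siegel theorem for fields of fixed degree \cite{Br}, it is $\gg(n\Delta)^{-\eps}$ and $\ll(n\Delta)^\eps$.
\end{proof}

We next count orthogonal pairs of vectors. The local argument is a version of the count on the Bruhat--Tits tree in \cite[Appendix A]{ELMV}.

\begin{lemma}\label{lem:pairs}
Let $\beta_1,\beta_2\in\fb^2$ be totally positive, and let $\ff$ be the integral ideal of largest norm with $\beta_1,\beta_2\in\ff^2\fb^2$. Let $s(\beta_1,\beta_2)$ be the number of orthogonal pairs $v_1,v_2\in\fb L_\gamma$ with $Q(v_i)=\beta_i$. Then
\[
\E\,s(\beta_1,\beta_2)\ll\Delta^{-3/2}\bigl(n_\fb(\beta_1)\,n_\fb(\beta_2)\bigr)^\eps\N\ff.
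\]
\end{lemma}

\begin{proof}
We may assume that $V$ contains an orthogonal pair $v_1,v_2$ with $Q(v_i)=\beta_i$. By Witt's theorem, $G(K)$ acts simply transitively on all such pairs. Unfolding the mean, we get
\[
\E\,s(\beta_1,\beta_2)=M^{-1}\operatorname{vol}\{\gamma\in G(\A_f):v_1,v_2\in\fb L_\gamma\}=M^{-1}\prod_\fp m_\fp,
\]
where $m_\fp$ is the number of maximal orders of $\cA_\fp\cong\mathrm M_2(K_\fp)$ that contain $\fb^{-1}v_1$ and $\fb^{-1}v_2$.

Fix $\fp$, with uniformizer $\varpi$. Dividing $v_1,v_2$ by a generator of $\fb_\fp$, we may assume that $\fb_\fp=\OO_\fp$. Then $m_\fp$ is the number of homothety classes of $\OO_\fp$-lattices in $K_\fp^2$ that are stable under $v_1$ and $v_2$. By symmetry, assume that $a=\ord_\fp\beta_1\le b=\ord_\fp\beta_2$, and put $k=\lfloor a/2\rfloor+\ord_\fp2=\ord_\fp(2\ff)$. We claim that
\begin{equation}\label{eq:local}
m_\fp\le4(b+k+1)(\N\fp)^k.
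\end{equation}

\emph{Case $K_\fp[v_1]$ is a field.} We identify $K_\fp^2$ with this field, which we call $E$. The order $\OO_\fp[v_1]$ has discriminant $4\beta_1\OO_\fp$, so its conductor divides $\fp^k$. Every lattice stable under $v_1$ thus has the form $zS_j$, where $z\in E^\times$ and $S_j$ is the order of conductor $\fp^j$ with $0\le j\le k$. As $[E^\times:K_\fp^\times S_j^\times]\le2(\N\fp)^j$, we get $m_\fp\le4(\N\fp)^k$.

\emph{Case $K_\fp[v_1]$ is split.} Choose a basis with $v_1e_1=te_1$ and $v_1e_2=-te_2$, where $t^2=-\beta_1$ and so $\ord_\fp(2t)=k$. As $v_2$ anticommutes with $v_1$, we have $v_2e_1=u'e_2$ and $v_2e_2=ue_1$ with $uu'=-\beta_2$. Every homothety class contains a unique lattice
\[
\Lambda=\OO_\fp e_1+\OO_\fp(xe_1+\varpi^je_2),\qquad x\in K_\fp/\OO_\fp,\quad j\in\Z.
\]
If $\Lambda$ is stable under $v_1$, then applying $v_1+t$ to the second generator gives $2tx\in\OO_\fp$. This leaves $(\N\fp)^k$ values of $x$, and it shows that $\varpi^{k+j}e_2\in\Lambda$. If $\Lambda$ is also stable under $v_2$, then applying $v_2$ to $e_1$ and to $\varpi^{k+j}e_2$ gives $-\ord_\fp u-k\le j\le\ord_\fp u'$. This leaves $b+k+1$ values of $j$, and \eqref{eq:local} follows.

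If $\fp$ is odd and $b=0$, then $v_1$ and $v_2$ generate an order of unit discriminant, so $m_\fp=1$. Multiplying \eqref{eq:local} over the remaining primes and using the divisor bound, we obtain the lemma.
\end{proof}

\begin{proposition}\label{prop:second}
For every fractional ideal $\fb$ and every $Z\ge1$, we have
\[
\sum_{\substack{\beta\bmod U^2\\ n_\fb(\beta)\le Z}}\E\bigl(r_\fb(\beta)^2\bigr)\ll(Z\Delta)^\eps\,\frac{RZ^{1/2}}{\Delta^{3/2}}\Bigl(\Delta+Z+\frac{Z^{3/2}}\Delta\Bigr).
\]
\end{proposition}

\begin{proof}
If $Q(v)=Q(w)=\beta$ and $w\ne\pm v$, then $v+w$ and $v-w$ are nonzero and orthogonal, and their values add up to $4\beta$. Hence
\[
r_\fb(\beta)^2\le2r_\fb(\beta)+\sum_{\beta_1+\beta_2=4\beta}s(\beta_1,\beta_2).
\]
By Lemmas \ref{lem:nu} and \ref{lem:mean}, the first term contributes $\ll(Z\Delta)^\eps RZ^{1/2}(Z+\Delta)\Delta^{-3/2}$.

For the second term, we fix the ideal $\ff$ of Lemma \ref{lem:pairs} and put $\fc=\ff^2\fb^2$ and $Z'=4^dZ/(\N\ff)^2$. Then $4\beta\in\fc$ and $\N(4\beta)\le Z'\N\fc$, so $Z'\ge1$. By Lemma \ref{lem:nu}, there are $\ll R(Z'+\Delta)/\sqrt\Delta$ choices for $\beta$. Given $\beta$, there are $\ll\min\{Z',(Z'+\Delta)/\sqrt\Delta\}$ choices for $\beta_1\in\fc$ by Lemma \ref{lem:box}(a). Treating $Z'\ge\Delta$ and $Z'<\Delta$ separately, we see that the product of these bounds is $\ll R(Z'^2/\Delta+Z'\sqrt\Delta)$. So by Lemma \ref{lem:pairs}, the second term contributes
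\[
\ll\frac{Z^\eps R}{\Delta^{3/2}}\sum_{(\N\ff)^2\le4^dZ}\Bigl(\frac{Z^2}{\Delta(\N\ff)^3}+\frac{Z\sqrt\Delta}{\N\ff}\Bigr)\ll Z^{2\eps}\,\frac{RZ^{1/2}}{\Delta^{3/2}}\Bigl(\frac{Z^{3/2}}\Delta+\sqrt{Z\Delta}\Bigr).
\]
It remains to note that $\sqrt{Z\Delta}\le Z+\Delta$.
\end{proof}

\section{Theta series and the variance}\label{sec:variance}

In this section we will prove the following estimate, and then deduce our main results. We keep the notation of Section \ref{sec:genus} and put $X_0=2^d\Delta^2$.

\begin{proposition}\label{prop:variance}
For all $X\ge X_0$, we have
\[
\sum_{\substack{\alpha\in\OO^+/U^2\\ \N(\alpha)\le X}}\frac{\Var r_\OO(\alpha)}{\N(\alpha)^{1/2}}\ll RX\Delta^{-3/2+\eps}.
\]
\end{proposition}

By Lemmas \ref{lem:nu} and \ref{lem:mean}, this says that on average the variance is not much larger than the mean. We will first express the variances through an automorphic function.

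Let $\psi$ be the standard character of $K\backslash\A$. It equals $e^{2\pi i\Tr(x)}$ on $\R^d$, and the largest ideal of $K_\fp$ on which it is trivial is $\fd_\fp^{-1}$. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\]
We use the Weil representation $\omega$ of the metaplectic cover of $\SL_2(\A)$ on the Schwartz functions on $V\otimes\A$, attached to $\psi$ and $Q$ \cite{We}. It is unitary, it commutes with the action of $G(\A_f)$, and the theta series $\theta(g,\varphi)=\sum_{v\in V}\omega(g)\varphi(v)$ is left invariant under $\SL_2(K)$. Moreover,
\begin{equation}\label{eq:weil}
\omega\bigl(n(x)m(a)\bigr)\varphi(v)=c\,|a|^{3/2}\psi\bigl(xQ(v)\bigr)\varphi(av),
\end{equation}
where $|c|=1$ and $c$ does not depend on $\varphi$ or $v$.

Let $L=V\cap\cM$ and $L^*=\{v\in V:2B(v,L)\subset\OO\}$. The local shape of $L$ shows that $L^*\subset\frac12L$. For $\mu\in L^*/L$ and $\gamma\in G(\A_f)$, let $\varphi_{\mu,\gamma}$ be the product of the Gaussian $e^{-2\pi\Tr Q(v)}$ on $V\otimes\R$ and the characteristic function of $\gamma(\mu+\widehat L)\gamma^{-1}$. We define
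\[
F(g)=\sum_{\mu\in L^*/L}\E\,\bigl|\theta(g,\varphi_{\mu,\gamma})-\E\,\theta(g,\varphi_{\mu,\gamma})\bigr|^2.
\]
Because of the absolute values, $F$ is a function on $\SL_2(K)\backslash\SL_2(\A)$.

Let $\Omega=\widehat\fd\oplus\widehat\OO$, viewed as a set of row vectors, and let $\Gamma=\prod_\fp\Gamma_\fp$ be its stabilizer in $\SL_2(\A_f)$. If $\delta$ generates $\fd_\fp$, then $\Gamma_\fp$ is generated by the $n(x)$ with $x\in\fd_\fp^{-1}$ and by $\left(\begin{smallmatrix}0&1/\delta\\-\delta&0\end{smallmatrix}\right)$. Up to scalars, these act by multiplication by $\psi(xQ(v))$ and by the Fourier transform for which $L_\fp$ and $L_\fp^*$ are dual. Both operations preserve the $L_\fp$-periodic functions supported on $L_\fp^*$. So each element of the inverse image of $\Gamma$ acts on the tuple $(\varphi_{\mu,\gamma})_\mu$ by a unitary matrix that does not depend on $\gamma$. The Gaussian is an eigenvector of the inverse image of $\SO(2)^d$. Hence $F$ is right invariant under $\SO(2)^d\times\Gamma$.

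Let $a$ be an idele with infinite part $\sqrt y$, where $y\in\R_{>0}^d$, and let $\fg$ be the ideal generated by $a_f^{-1}$. Then $|a|=\N(y)^{1/2}\N\fg$. For totally positive $\beta\in K$, put
\[
\mathcal V_\fg(\beta)=\sum_{\mu\in L^*/L}\Var\#\{v\in V:Q(v)=\beta,\ a_fv\in\gamma(\mu+\widehat L)\gamma^{-1}\}.
\]
Units only permute the cosets $\mu$, so this depends only on $\fg$ and on $\beta U^2$. The sets counted here are disjoint subsets of $\frac12\fg L_\gamma$. So $\mathcal V_\fg(\beta)=0$ unless $\beta\in(\frac12\fg)^2$, and
\begin{equation}\label{eq:V}
\mathcal V_\fg(\beta)\le\E\bigl(r_{\fg/2}(\beta)^2\bigr),\qquad \mathcal V_\OO(\alpha)\ge\Var r_\OO(\alpha)\quad\text{for }\alpha\in\OO^+.
\end{equation}
The term $v=0$ of the theta series does not depend on $\gamma$, and it is the only term with $Q(v)=0$. Therefore \eqref{eq:weil} and Parseval's identity give
\begin{equation}\label{eq:parseval}
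\int_{K\backslash\A}F\bigl(n(x)m(a)\bigr)\,dx=|a|^3\sum_\beta \mathcal V_\fg(\beta)\,e^{-4\pi\Tr(y\beta)},
\end{equation}
where $dx$ is the invariant probability measure.

\medskip

We will integrate $F$ against an incomplete Eisenstein series. For $\xi\in K^2$ and $g\in\SL_2(\A)$, let $\|\xi g\|_i$ be the Euclidean length of $\xi g$ at the $i$th real place. Put $W(s)=\max\{0,-\log s\}^{d-1}$ and
\[
\cE(g,X)=\sum_{\substack{\xi\in(K^2\setminus\{0\})/U\\ \xi g_f\in\Omega}}W\Bigl(X^{-1}\prod_{i=1}^d\|\xi g\|_i^2\Bigr).
\]
We do not require $\xi$ to be primitive, and this allows a pointwise comparison of different scales.

\begin{lemma}\label{lem:doubling}
We have $\cE(g,X)\ll(X/X_0)\,\cE(g,X_0)$ for all $g\in\SL_2(\A)$ and $X\ge X_0$.
\end{lemma}

\begin{proof}
The set $\Lambda=\{\xi g_\infty:\xi\in K^2,\ \xi g_f\in\Omega\}$ is a $\Z$-lattice in $(\R^2)^d$. As $\det g=1$, it has the same covolume as $\fd\oplus\OO$, namely $\Delta^2$. For $y\in\cT$, let $\mathcal B_X(y)\subset(\R^2)^d$ be the product of the closed discs with squared radii $X^{1/d}y_i$, and let $k_X(y)$ be the number of nonzero points of $\Lambda$ in $\mathcal B_X(y)$. Unfolding as in Lemma \ref{lem:nu}, we find that
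\[
\int_{\cT/U^2}k_X(y)\,dy=\frac2{(d-1)!}\,\cE(g,X).
\]
The body $\mathcal B_{X_0}(y)$ has volume $\pi^dX_0>4^d\Delta^2$, so $k_{X_0}(y)\ge1$ by Minkowski's theorem. The body $\mathcal B_X(y)$ is covered by $\ll X/X_0$ translates of $\frac12\mathcal B_{X_0}(y)$. Taking differences, we see that each translate contains at most $k_{X_0}(y)+1\le2k_{X_0}(y)$ points of $\Lambda$. So $k_X(y)\ll(X/X_0)k_{X_0}(y)$, and we integrate over $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:variance}]
With $d^\times y=\prod_id\log y_i$, put
\[
\Phi(s)=\int_{\R_{>0}^d}\N(y)^{1/2}\,W\Bigl(\frac s{\N(y)}\Bigr)e^{-4\pi\Tr(y)}\,d^\times y.
\]
This function is positive and decreasing, and $\Phi(s)\ll_\kappa s^{-\kappa}$ for all $s,\kappa>0$, since the same bound holds for $W$. We define
\[
I(X)=\sum_{\fg\subset\OO}\ \sum_{\beta\bmod U^2}\frac{\N\fg}{\N(\beta)^{1/2}}\,\mathcal V_\fg(\beta)\,\Phi\Bigl(\frac{\N(\beta)}X\Bigr).
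\]

Let us show that $I(X)$ is a constant multiple of the integral of $F(g)\cE(g,X)$ over $\SL_2(K)\backslash\SL_2(\A)$. All terms are nonnegative, so we may unfold freely. The group $\SL_2(K)$ acts transitively on $(K^2\setminus\{0\})/U$, and the stabilizer of the class of $(0,1)$ consists of the $n(x)m(u)$ with $x\in K$ and $u\in U$. We use the Iwasawa decomposition $g=n(x)m(a)k$ with $k\in\SO(2)^d\times\Gamma$, in which the Haar measure is $|a|^{-2}\,dx\,d^\times a\,dk$. As $(0,1)n(x)m(a)=(0,a^{-1})$, the condition at the finite places says that $\fg\subset\OO$. By \eqref{eq:parseval}, the integral equals
\[
c_K\sum_{\fg\subset\OO}\N\fg\int_{\R_{>0}^d/U^2}\N(y)^{1/2}\,W\Bigl(\frac1{X\N(y)}\Bigr)\sum_\beta \mathcal V_\fg(\beta)\,e^{-4\pi\Tr(y\beta)}\,d^\times y,
\]
where $c_K>0$ comes from the normalization of the measures and does not depend on $X$. Unfolding the action of $U^2$ and replacing $y$ by $y/\beta$, we obtain $c_KI(X)$. Lemma \ref{lem:doubling} now gives
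\begin{equation}\label{eq:compare}
I(X)\ll\frac X{X_0}\,I(X_0)\qquad\text{for }X\ge X_0.
\end{equation}

We next bound $I(X_0)$. Write $n=n_{\fg/2}(\beta)=4^d\N(\beta)/(\N\fg)^2$, so that $\N\fg/\N(\beta)^{1/2}=2^dn^{-1/2}$. Consider the terms with $P\le\N\fg<2P$ and $Z\le n<2Z$, where $P,Z\ge1$ are powers of $2$, and put $\tau=ZP^2/\Delta^2$. For these terms we have $\N(\beta)/X_0\asymp\tau$, and they involve $\ll P^{1+\eps}$ ideals $\fg$. By \eqref{eq:V} and Proposition \ref{prop:second}, they contribute
\[
\ll(PZ\Delta)^\eps\,\frac R{\Delta^{3/2}}\Bigl(P\Delta+PZ+\frac{PZ^{3/2}}\Delta\Bigr)\min\{\tau^{-1/4},\tau^{-3}\}.
\]
Since $P,Z\ge1$, we have
\[
P\Delta\le\Delta^2\tau^{1/2},\qquad PZ\le\Delta^2\tau,\qquad PZ^{3/2}/\Delta\le\Delta^2\tau^{3/2}.
\]
The number $\Delta^2\tau$ is a power of $2$, and each of its values arises from $\ll\log(2\Delta^2\tau)$ pairs $(P,Z)$. Summing over $P$ and $Z$, we get $I(X_0)\ll R\Delta^{1/2+\eps}$.

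By \eqref{eq:compare}, we conclude that $I(X)\ll RX\Delta^{-3/2+\eps}$. Finally, we keep only the terms of $I(X)$ with $\fg=\OO$, $\beta\in\OO^+$, and $\N(\beta)\le X$. For them, $\Phi(\N(\beta)/X)\ge\Phi(1)\gg1$, so the proposition follows from the second inequality in \eqref{eq:V}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Distinct classes modulo $U^2$ are represented by distinct classes of vectors modulo $U$. So we divide the bound of Proposition \ref{prop:count} by the bound $\nu_\OO(X)\gg RX/\sqrt\Delta$ of Lemma \ref{lem:nu}.

(b) Let $e_\gamma(X)$ be the number of classes of norm at most $X$ that $L_\gamma$ does not represent. By Chebyshev's inequality and Lemma \ref{lem:mean}, the probability that $L_\gamma$ misses a given $\alpha\in\OO^+$ is at most
\[
\frac{\Var r_\OO(\alpha)}{(\E\,r_\OO(\alpha))^2}\ll\bigl(\N(\alpha)\Delta\bigr)^\eps\,\frac{\Delta^2}{\N(\alpha)}\,\Var r_\OO(\alpha).
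\]
For $X\ge2X_0$, we sum this over the classes with $X/2<\N(\alpha)\le X$. Proposition \ref{prop:variance} gives
\[
\E\bigl(e_\gamma(X)-e_\gamma(X/2)\bigr)\ll R\Delta^{1/2}X^{1/2+\eps}.
\]
Also $e_\gamma(X_0)\le\nu_\OO(X_0)\ll R\Delta^{1/2}X_0^{1/2}$ by Lemma \ref{lem:nu}. With $X_j=2^jX_0$, it follows that $\E\,e_\gamma(X_j)\ll R\Delta^{1/2}X_j^{1/2+\eps}$ for all $j\ge0$, and hence
\[
\E\sum_{j\ge0}\frac{e_\gamma(X_j)}{X_j^{1/2+2\eps}}\ll R\Delta^{1/2}.
\]
We choose $\gamma$ for which this sum does not exceed its mean. As $e_\gamma$ is nondecreasing, we get $e_\gamma(X)\ll R\Delta^{1/2}X^{1/2+2\eps}$ for all $X\ge X_0$. For $X\ge C_1X_0$, we divide by $\nu_\OO(X)\gg RX/\sqrt\Delta$ and rename $\eps$, which gives the claim for the form $L_\gamma$. For $X<C_1X_0$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $0<\eta<1$. By Theorem \ref{thm:main}(a) and \eqref{eq:remak}, there is $c=c(d,\eta)>0$ such that $\rho_L(c\Delta^2)<\eta$ for every ternary lattice $L$, once $\Delta$ is large enough in terms of $d$ and $\eta$. Together with $X_K(\eta)\ge1$, this gives the lower bound in (a). The upper bound follows from Theorem \ref{thm:main}(b).

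For (b), we take $\eta=1/2$. Then $L$ misses at least $\nu_\OO(c\Delta^2)/2\gg R\Delta^{3/2}$ classes. If $c'=c'(d)>0$ is small and $\Delta$ is large, this number exceeds $\nu_\OO(c'\Delta^2)$ by Lemma \ref{lem:nu}. So one of the missed classes has norm greater than $c'\Delta^2$.
\end{proof}

\begin{thebibliography}{KKPYZ}

\bibitem[Ba]{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. \textbf{20} (2010), 1--52.

\bibitem[Br]{Br} R. Brauer, \emph{On the zeta-functions of algebraic number fields}, Amer. J. Math. \textbf{69} (1947), 243--250.

\bibitem[CKR]{CKR} W. K. Chan, M.-H. Kim, and S. Raghavan, \emph{Ternary universal integral quadratic forms over real quadratic fields}, Japan. J. Math. \textbf{22} (1996), 263--273.

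\bibitem[Co]{Co} J. W. Cogdell, \emph{On sums of three squares}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 33--44.

\bibitem[DSP]{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem[EK]{EK} A. G. Earnest and A. Khosravani, \emph{Universal positive quaternary quadratic lattices over totally real number fields}, Mathematika \textbf{44} (1997), 342--347.

\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel, and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem[Gr]{Gr} D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem[KKOY]{KKOY} V. Kala, S. D. Kominers, M. Oller, and P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

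\bibitem[KKP]{KKP} B. M. Kim, M.-H. Kim, and D. Park, \emph{Real quadratic fields admitting universal lattices of rank 7}, J. Number Theory \textbf{233} (2022), 456--466.

\bibitem[KKPYZ]{KKPYZ} V. Kala, J. Kr\'asensk\'y, D. Park, P. Yatsyna, and B. \.Zmija, \emph{Kitaoka's conjecture for quadratic fields}, arXiv:2501.19371.

\bibitem[KMVY]{KMVY} V. Kala, S. H. Man, R. Visser, and P. Yatsyna, \emph{Explicit Tartakowsky theorem and universality criterion sets over totally real number fields}, arXiv:2611.21117.

\bibitem[KY]{KY} V. Kala and P. Yatsyna, \emph{On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. \textbf{55} (2023), 854--864.

\bibitem[Ma]{Ma} H. Maa\ss, \emph{\"Uber die Darstellung total positiver Zahlen des K\"orpers $R(\sqrt5)$ als Summe von drei Quadraten}, Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941), 185--191.

\bibitem[Sil]{Sil} J. H. Silverman, \emph{An inequality relating the regulator and the discriminant of a number field}, J. Number Theory \textbf{19} (1984), 437--442.

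\bibitem[St]{St} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. \textbf{27} (1976), 604--610.

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, Cham, 2021.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
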